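# A short proof that quasianalytic ultradifferentiability cannot be tested in lower dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer proved that a smooth function on $\mathbb R^n$ can lie in a quasianalytic Denjoy–Carleman class along every lower dimensional map of that class, while its own derivatives grow arbitrarily fast. His proof rests on resolution of singularities and on a construction of Jaffe. We give a short proof that uses neither. The function is a sum of Gaussians, and it is real analytic outside the origin.

## 1. Introduction

Let $M=(M_j)$ be a positive sequence. A smooth function $g$ on an open subset of a Euclidean space is of class $\mathcal E^{\{M\}}$ if on every compact set
$$|\partial^\alpha g|\le D\,\sigma^{|\alpha|}\,|\alpha|!\,M_{|\alpha|}\qquad\text{for all }\alpha,$$
for some $\sigma,D>0$. It is of class $\mathcal E^{(M)}$ if this holds for every $\sigma>0$, with $D$ depending on $\sigma$.

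We call $M$ a *quasianalytic regular weight sequence* if it is logarithmically convex and
$$M_0=1\le M_1,\qquad M_j^{1/j}\to\infty,\qquad \sum_j\frac{M_j}{(j+1)M_{j+1}}=\infty .$$
A *lower dimensional plot* in $\mathbb R^n$ of a given class is a map $p:V\to\mathbb R^n$ with components in that class, where $V\subseteq\mathbb R^m$ is open and $m<n$.

**Theorem 1.** *Let $M$ be a quasianalytic regular weight sequence, let $n\ge2$, and let $N$ be any positive sequence. There is $f\in C^\infty(\mathbb R^n)$ such that:*

* (a) *$f$ is real analytic on $\mathbb R^n\setminus\{0\}$, and so is of class $\mathcal E^{\{M\}}$ and $\mathcal E^{(M)}$ there;*
* (b) *$f$ is not of class $\mathcal E^{\{N\}}$ on any neighbourhood of $0$;*
* (c) *$f\circ p$ is of class $\mathcal E^{\{M\}}$ for every lower dimensional $\mathcal E^{\{M\}}$-plot $p$, and likewise for $\mathcal E^{(M)}$.*

This contains the main theorem of Rainer [R, Theorem 1] and its Beurling version [R, Theorem 2]. Section 5 derives the other two theorems of [R].

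### Previous work

Jaffe [J] proved the result for curves and $N=M$. Rainer [R] proved it in general, with $f$ ultradifferentiable, rather than analytic, outside $0$. I know of no other proof of the general case. Rainer's proof has two parts.

1. Images of lower dimensional plots stay away from a certain flat arc. This is deduced from resolution of singularities for quasianalytic classes [BM, Theorem 5.12 and Lemma 7.7].
2. Extremal functions, one for each member of a family of auxiliary weight sequences, are placed along the arc and summed. Each is itself an infinite series of rational functions [J, Proposition 5.2].

### What is new

We keep the plan of Jaffe and Rainer, which is to put large derivatives where plots cannot go, and we replace both parts.

1. Resolution of singularities is replaced by Proposition 3, which is proved in full. We follow a single sequence of points and expand each function about a nearest available zero of one of the derivatives. Rolle's theorem shows that such a zero exists, and the implicit function theorem shows that the expansion about it has no cancellation. No blowings-up, exceptional divisors or induction on multiplicities are needed.
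2. Each extremal function is replaced by a single Gaussian, whose width only has to be small enough. This also gives the analyticity in (a).

The statement of Proposition 3 follows from the known monomialization theorems [BM, RSW]; the contribution here is its short direct proof. Its ingredients have precedents. Rescaling and then applying the implicit function theorem to a derivative belongs to the Newton–Puiseux method (see [G]). Expansion about a well-chosen centre is familiar from preparation theorems (see [DS]). Nowak [N] studies quasianalytic functions at a single infinitesimal point. Sums of rescaled bumps are used for a related problem in [BBK].

### Standard facts used

Let $\mathcal C$ be the collection of germs, at any point and in any number of variables, that are of class $\mathcal E^{\{M'\}}$ for some shifted sequence $M'=(M_{j+i})_j$, $i\ge0$. It has the following properties [BM, §4, in particular (4.1) and Theorems 4.7 and 4.10].

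* **(C1)** $\mathcal C$ contains the real analytic germs and is closed under composition.
* **(C2)** $\mathcal C$ is closed under partial derivatives. If $g\in\mathcal C$ vanishes on $\{x_i=0\}$, then $g/x_i\in\mathcal C$.
* **(C3)** If $G\in\mathcal C$ and $G(\xi_0,v_0)=0\ne\partial_vG(\xi_0,v_0)$, there is $\psi\in\mathcal C$ with $\psi(\xi_0)=v_0$ and $G(\xi,\psi(\xi))\equiv0$.
* **(C4)** A nonzero germ in $\mathcal C$ has a nonzero Taylor series (the Denjoy–Carleman theorem).

We also use two textbook facts [S, Chapter 7]. A cone in $\mathbb R^m$ defined by finitely many homogeneous linear inequalities with rational coefficients is generated by finitely many rational vectors (Minkowski). Each of its points is a nonnegative combination of at most $m$ of these generators (Carathéodory).

## 2. Quasianalytic functions along a sequence

In this section sequences are indexed by an infinite set of positive integers $k$. Operations and inequalities are termwise, and finitely many terms are ignored. Passing to a subsequence shrinks the index set for all sequences at once. "Germ" means germ in $\mathcal C$.

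A finite tuple of real sequences *has $m$ parameters* if it equals $(g_1(x),\dots,g_n(x))$, where $x$ is a convergent sequence in $\mathbb R^m$ and the $g_i$ are germs at $\lim x$.

Let $y=(y_1,\dots,y_m)$ be a tuple of positive sequences. A *monomial* is a sequence $y^\gamma=y_1^{\gamma_1}\cdots y_m^{\gamma_m}$ with $\gamma\in\mathbb Q^m$. Let $R(y)$ be the set of all sequences $g(\mu)$, where $\mu$ is a finite tuple of convergent monomials and $g$ is a germ at $\lim\mu$. Call a sequence *$y$-normal* if it is zero or has the form
$$y^\gamma u,\qquad \gamma\in\mathbb Q^m,\quad u\in R(y),\quad \lim u\ne0 .$$
Normality and membership in $R(y)$ persist when we pass to a subsequence or append further sequences to $y$. By (C1) we have:

* **(R1)** If $\xi$ is a tuple from $R(y)$ and $g$ is a germ at $\lim\xi$, then $g(\xi)\in R(y)$.
* **(R2)** Products and quotients of $y$-normal sequences are $y$-normal, and so are rational powers of positive ones.
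* **(R3)** A convergent $y$-normal sequence lies in $R(y)$, since its monomial factor converges.

**Lemma 2.** *Let $y=(y_1,\dots,y_m)$. Along a subsequence, any finite tuple from $R(y)$ has $m$ parameters.*

*Proof.* It suffices to treat a tuple of convergent monomials $y^\gamma$, with $\gamma$ in a finite set $\Gamma$. Along a subsequence each is $\le1$ or $\ge1$. In the latter case it is an analytic function of the convergent monomial $y^{-\gamma}$. So we may assume that all are $\le1$.

Then $\log y$ lies in the cone $\{v\in\mathbb R^m:\gamma\cdot v\le0\text{ for all }\gamma\in\Gamma\}$. Choose finitely many rational generators $w$ of this cone, scaled so that all $\gamma\cdot w$ are integers. Along a subsequence,
$$\log y=\tau_1w_1+\dots+\tau_mw_m$$
with fixed generators $w_j$ (repetitions allowed) and sequences $\tau_j\ge0$. Along a further subsequence the $z_j=e^{-\tau_j}\in(0,1]$ converge. Each $y^\gamma=\prod_j z_j^{-\gamma\cdot w_j}$ is a polynomial in $z_1,\dots,z_m$. ∎

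**Proposition 3.** *If a tuple has $m$ parameters, then along a subsequence all its entries are $y$-normal for one and the same $y=(y_1,\dots,y_m)$.*

*Proof.* We use induction on $m$. For $m=0$ the entries are constants. Let $m\ge1$ and let the tuple be $(g_1(x),\dots,g_n(x))$. We may assume that $x\to0$ and that no $g_i$ is the zero germ.

**Step 1: choosing a centre.** By (C4), each $g_i$ has a finite order $d_i\ge 0$ at $0$. Choose linear coordinates such that the lowest homogeneous part of each $g_i$ is not identically zero on the last axis. Write $x=(x',t)$, with $x'$ in $\mathbb R^{m-1}$, and let $\partial_t$ be the derivative in the last variable. Then each $\partial_t^{d_i}g_i$ has no zero on some cube $(-\eta,\eta)^m$.

Let $Z_k$ consist of $0$ and all zeros in $(-\eta,\eta)$ of the functions $\partial_t^jg_i(x'_k,\cdot)$, for $1\le i\le n$ and $0\le j<d_i$. By Rolle's theorem,
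$$\#Z_k\le1+\sum_i d_i^2 .$$

Call a sequence $c\to0$ a *centre* if $c_k\in Z_k$ and $(x',c)$ has $m-1$ parameters. Start with the centre $c=0$. Whenever some subsequence carries a centre $c^*$ with $|t-c^*|<|t-c|$, pass to that subsequence and replace $c$ by $c^*$. The centres so obtained give distinct points of $Z_k$, so the process stops. We obtain a centre $c$ such that
$$\text{no subsequence carries a centre }c^*\text{ with }|t-c^*|<|t-c|.\tag{1}$$

Put $s=t-c$. If $s=0$ along a subsequence, then $x=(x',c)$ has $m-1$ parameters there, and we are done by induction (take $y_m=1$). Otherwise, passing to a subsequence and reversing the last axis if necessary, we may assume that $s>0$.

The tuple formed by $x'$, $c$ and all $\partial_t^jg_i(x',c)$ with $j<d_i$ has $m-1$ parameters. By induction, along a subsequence its entries are $y'$-normal for some $y'=(y_1,\dots,y_{m-1})$. Put $y=(y',s)$. We show, for each $i$ in turn, that $g_i(x)$ is $y$-normal along a further subsequence. Write $g=g_i$ and $d=d_i$.

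**Step 2: expanding about the centre.** By Taylor's formula and (C2), there is a germ $h$ with $h(0)\ne0$ such that
$$g(X,T+S)=\sum_{j<d}\frac{\partial_t^jg(X,T)}{j!}\,S^j+S^d\,h(X,T,S).$$
Put $a_j=\partial_t^jg(x',c)/j!$ for $j<d$, and $a_d=1$. These sequences are $y'$-normal. Pass to a subsequence on which a fixed term $a_ls^l$ has the largest modulus among $a_0,a_1s,\dots,a_ds^d$. This term is nonzero, because $a_ds^d>0$. Along a further subsequence,
$$a_js^{j-l}/a_l\to\lambda_j\in[-1,1]\quad(0\le j\le d),\qquad\lambda_l=1 .$$

Let $r$ be any positive sequence with $r/s\to1$. Then
$$\xi_r:=\big(x',\,c,\,r,\,(a_jr^{j-l}/a_l)_{0\le j\le d}\big)\ \longrightarrow\ \xi_\infty:=(0,0,0,\lambda).$$
Taylor's formula becomes
$$g(x',c+rv)=a_l\,r^l\,H(\xi_r,v)\qquad(|v|<2),\tag{2}$$
where
$$H(X,T,S,A,v)=\sum_{j<d}A_jv^j+A_d\,v^d\,h(X,T,Sv).$$
The function $H$ defines a germ at $(\xi_\infty,1)$. Since $\lambda_l=1$ and $h(0)\neq0$,
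$$P(v):=H(\xi_\infty,v)=\sum_{j<d}\lambda_jv^j+\lambda_d\,h(0)\,v^d$$
is a nonzero polynomial.

Suppose that $P(1)\ne0$, and take $r=s$. The entries of $\xi_s$ are convergent and $y$-normal, so they lie in $R(y)$. Hence $H(\xi_s,1)$ lies in $R(y)$, and its limit is $P(1)\neq 0$. By (2), $g(x)=a_ls^lH(\xi_s,1)$ is $y$-normal, as required.

**Step 3: if $P(1)=0$, there is a closer centre.** In this case $P$ has at least two nonzero coefficients, so $\lambda_j\ne0$ for some $j\ne l$. Take
$$r=(\lambda_j\,a_l/a_j)^{1/(j-l)} .$$
By the definition of $\lambda_j$, the base is positive and $r/s\to1$. By (R2), $r$ is $y'$-normal. So the entries of $\xi_r$ are convergent and $y'$-normal, and they lie in $R(y')$.

Let $q+1$ be the multiplicity of the root $1$ of $P$, so that $0\le q<d$. By (C3) there is a germ $\psi$ with $\psi(\xi_\infty)=1$ and $\partial_v^qH(\xi,\psi(\xi))\equiv0$. Put
$$c^*=c+r\,\psi(\xi_r).$$
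Then $c^*\to0$. Differentiating (2) $q$ times in $v$ gives $\partial_t^qg(x',c^*)=0$, so $c_k^*\in Z_k$. The entries of $(x',c^*)$ lie in $R(y')$ by (R1), so by Lemma 2 this tuple has $m-1$ parameters along a subsequence. Thus $c^*$ is a centre on that subsequence. But
$$\frac{t-c^*}{t-c}=1-\frac rs\,\psi(\xi_r)\to0,$$
which contradicts (1). ∎

## 3. Balls that plots avoid

For $k\ge1$ let $B_k\subset\mathbb R^n$ be the closed ball of radius $\delta_k=\frac13e^{-k^n}$ about the point
$$b_k=\big(e^{-k},e^{-k^2},\dots,e^{-k^n}\big).$$
On $B_k$ the $i$-th coordinate lies between $\frac23e^{-k^i}$ and $\frac43e^{-k^i}$. The case $i=1$ shows that the balls are pairwise disjoint.

**Corollary 4.** *Let $p:V\to\mathbb R^n$ be a lower dimensional plot whose germs belong to $\mathcal C$, and let $Q\subset V$ be compact. Then $p(Q)$ meets only finitely many $B_k$.*

*Proof.* Otherwise there are points $x_k\in Q$ with $p(x_k)\in B_k$ for infinitely many $k$, and we may assume that they converge. By Proposition 3, along a subsequence $p_i(x)=y^{\gamma_i}u_i$ with vectors $\gamma_i\in\mathbb Q^m$ and $\lim u_i\ne0$. Taking logarithms gives
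$$-k^i=\gamma_i\cdot\log y+O(1),\qquad i=1,\dots,n .$$
Since $m<n$, there is a nontrivial relation $\sum_i\theta_i\gamma_i=0$. So the nonconstant polynomial $\sum_{i=1}^n\theta_ik^i$ is bounded on an infinite set of integers, which is impossible. ∎

## 4. The function

**Lemma 5.** *Let $L$ and $N$ be positive sequences with $L_j^{1/j}\to\infty$. There is $f\in C^\infty(\mathbb R^n)$ satisfying (a) and (b) such that, on every compact set $K$ meeting only finitely many $B_k$,*
$$|\partial^\alpha f|\le C_K\,|\alpha|!\,L_{|\alpha|}\qquad\text{for all }\alpha.\tag{3}$$

*Proof.* For $0<\varepsilon_k\le\frac12$ consider the entire function
$$f_k(z)=\varepsilon_k^{2k-1}\exp\Big(-\varepsilon_k^{-2}\sum_{i=1}^n(z_i-b_{k,i})^2\Big).$$
The sum in the exponent has real part $|\operatorname{Re}z-b_k|^2-|\operatorname{Im}z|^2$. Hence
$$|f_k(x+\zeta)|\le\varepsilon_k^{2k-1}\qquad\text{for }x\in\mathbb R^n,\ \zeta\in\mathbb C^n,\ |\zeta|\le\tfrac12|x-b_k| .\tag{4}$$
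For each $k$, choose $\varepsilon_k$ so small that:

* (i) $|\partial^\alpha f_k|\le2^{-k}|\alpha|!\,L_{|\alpha|}$ on $\mathbb R^n\setminus B_k$, for all $\alpha$;
* (ii) $|\partial^\alpha f_k|\le2^{-k}$ on $\mathbb R^n$, for $|\alpha|<k$;
* (iii) $|\partial_1^{2k}f_k(b_k)|\ge(2k)!\,(L_{2k}+k^{2k}N_{2k})$.

This is possible. For (i), Cauchy's inequality and (4) give the bound $\varepsilon_k^{2k-1}|\alpha|!\,(2n/\delta_k)^{|\alpha|}$, and $\sup_j(2n/\delta_k)^j/L_j$ is finite. By scaling, the left side of (ii) is at most $C_\alpha\,\varepsilon_k^{2k-1-|\alpha|}$. The left side of (iii) equals $(2k)!/(k!\,\varepsilon_k)$.

Put $f=\sum_{k\ge1}f_k$. By (ii), $f$ is smooth and the series may be differentiated termwise.

If $x\ne0$, then $|x-b_k|\ge|x|/2$ for large $k$. By (4), the series converges uniformly on the complex ball of radius $|x|/4$ about $x$. This proves (a).

The point $b_k$ lies in no ball other than $B_k$. So (i) and (iii) give
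$$|\partial_1^{2k}f(b_k)|\ge k^{2k}\,(2k)!\,N_{2k}.$$
Since $b_k\to0$, this proves (b).

Finally, the sum of those $f_k$ with $B_k\cap K=\emptyset$ satisfies (3), by (i). The finitely many other terms are entire, so their derivatives on $K$ are $O(|\alpha|!)$. As $\inf_jL_j>0$, (3) follows. ∎

**Proof of Theorem 1.** Take $f$ from Lemma 5 with $L_j=M_j^{1/2}$. It remains to prove (c).

Let $Q$ be a compact subset of the domain of $p$. Suppose that $|\partial^\alpha f|\le|\alpha|!\,F_{|\alpha|}$ on $p(Q)$ and $|\partial^\beta p_i|\le|\beta|!\,G_{|\beta|}$ on $Q$, for all $\alpha,\beta,i$. For $|\beta|=l\ge1$, Faà di Bruno's formula gives
$$|\partial^\beta(f\circ p)|\le l!\sum_{j=1}^l\ \sum_{\substack{l_1+\dots+l_j=l\\ l_1,\dots,l_j\ge1}}n^jF_j\,G_{l_1}\cdots G_{l_j}\qquad\text{on }Q.\tag{5}$$
The double sum has $2^{l-1}$ terms.

Now let $p$ be a lower dimensional $\mathcal E^{\{M\}}$-plot, so that we can take $G_l=D\sigma^lM_l$. By Corollary 4, (3) holds on $K=p(Q)$. Since $(L_j/M_j)^{1/j}\to0$, we can take $F_j=C\,(nDM_1)^{-j}M_j$ for some constant $C$.

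Logarithmic convexity gives $M_aM_b\le M_1M_{a+b-1}$ for $a,b\ge1$. Applying this $j$ times gives $M_jM_{l_1}\cdots M_{l_j}\le M_1^jM_l$. So each term of the double sum in (5) is at most $C\sigma^lM_l$, and
$$|\partial^\beta(f\circ p)|\le C\,(2\sigma)^l\,l!\,M_l\qquad\text{on }Q.$$
Thus $f\circ p$ is of class $\mathcal E^{\{M\}}$. If $p$ is of class $\mathcal E^{(M)}$, then $\sigma>0$ is arbitrary, so $f\circ p$ is of class $\mathcal E^{(M)}$. ∎

## 5. Complement: Braun–Meise–Taylor classes

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$ and $t\mapsto\omega(e^t)$ convex. Assume that $\log t=o(\omega(t))$ and $\omega(t)=o(t)$ as $t\to\infty$. Assume also the quasianalyticity condition $\int_1^\infty\omega(t)t^{-2}\,dt=\infty$. Put
$$W_j^\rho=\frac1{j!}\,\sup_{t\ge1}\,t^je^{-\omega(t)/\rho}\qquad(\rho>0).$$
The class $\mathcal E^{\{\omega\}}$ is defined by bounds $|\partial^\alpha g|\le D\,|\alpha|!\,W^\rho_{|\alpha|}$ on each compact set for some $\rho$. The class $\mathcal E^{(\omega)}$ is defined by such bounds for every $\rho$.

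**Theorem 6** (cf. [R, Theorems 3 and 4]). *Theorem 1 holds with $\mathcal E^{\{\omega\}}$ and $\mathcal E^{(\omega)}$ in place of $\mathcal E^{\{M\}}$ and $\mathcal E^{(M)}$.*

*Proof.* Since $\omega$ is subadditive and $\frac{t^i}{i!}\frac{u^j}{j!}\le\frac{(t+u)^{i+j}}{(i+j)!}$, we have the standard inequalities (cf. [FG])
$$W_i^\rho W_j^\rho\le W_{i+j}^\rho,\qquad 2^jW_j^\rho\le W_j^{2\rho},\qquad W_{j+1}^\rho\le A_\rho W_j^{2\rho},\tag{6}$$
where $A_\rho=W_1^{2\rho}$. Taking $t=aj$ in the supremum and using $\omega(t)=o(t)$ gives $\liminf_j(W_j^\rho)^{1/j}\ge a$ for every $a\geq 1$. So $(W_j^\rho)^{1/j}\to\infty$, and both classes contain the real analytic functions.

The germs of class $\mathcal E^{\{\omega\}}$ satisfy (C1)–(C4). Indeed, for concave $\omega$ the class is closed under composition and satisfies the inverse function theorem [RS]. Property (C2) follows from (6) and the integral formula for $g/x_i$, and (C4) is the quasianalyticity assumption. Sections 2 and 3 used only (C1)–(C4), so Corollary 4 applies to $\mathcal E^{\{\omega\}}$-plots.

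Let $\ell_j$ be the largest integer $i\in[1,j]$ with $W_j^{\rho}\ge i^{2j}$ for $\rho=1/i$, or $1$ if there is none. Put $L_j=\ell_j^{\,j}$. Then $\ell_j\to\infty$. Since $W_j^\rho$ increases with $\rho$, for each fixed $\rho$ and large $j$ we have $(L_j/W_j^\rho)^{1/j}\le1/\ell_j\to0$. Take $f$ from Lemma 5 with this $L$.

Let $p$ be a lower dimensional plot with $G_l=DW_l^\rho$ on $Q$. By Corollary 4 and (3), we can take $F_j=C\,(nDA_\rho)^{-j}W_j^{2\rho}$. By (6), each term of the double sum in (5) is at most
$$C\,W_j^{2\rho}\,W_{l_1-1}^{2\rho}\cdots W_{l_j-1}^{2\rho}\le C\,W_l^{2\rho}.$$
Hence $|\partial^\beta(f\circ p)|\le C\,l!\,W_l^{4\rho}$ on $Q$ for $|\beta|=l\ge1$. This proves (c) for both classes. ∎

## References

[BBK] A. Belotto da Silva, E. Bierstone and A. Kiro, *Sharp estimates for blowing down functions in a Denjoy–Carleman class*, arXiv:2006.10580.

[BM] E. Bierstone and P. D. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. (N.S.) 10 (2004), 1–28.

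[DS] L. van den Dries and P. Speissegger, *O-minimal preparation theorems*, in: Model Theory and Applications, Quad. Mat. 11 (2002), 87–116.

[FG] C. Fernández and A. Galbis, *Superposition in classes of ultradifferentiable functions*, Publ. Res. Inst. Math. Sci. 42 (2006), 399–419.

[G] M. Greenblatt, *Adapted coordinates in two dimensions and a proof of Puiseux's theorem*, arXiv:0807.2287.

[J] E. Y. Jaffe, *Pathological phenomena in Denjoy–Carleman classes*, Canad. J. Math. 68 (2016), 88–108.

[N] K. J. Nowak, *Quantifier elimination in quasianalytic structures via non-standard analysis*, arXiv:1405.2840.

[R] A. Rainer, *Quasianalytic ultradifferentiability cannot be tested in lower dimensions*, Bull. Belg. Math. Soc. Simon Stevin 26 (2019), 505–517; arXiv:1810.10767.

[RS] A. Rainer and G. Schindl, *Equivalence of stability properties for ultradifferentiable function classes*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. RACSAM 110 (2016), 17–32.

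[RSW] J.-P. Rolin, P. Speissegger and A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.

[S] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
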